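\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{From negative noise to the entropy rate of a Hidden Markov Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zuk, Domany, Kanter and Aizenman proved that the $k$-th coefficient in the
small-noise expansion of the entropy rate of a Hidden Markov Process (HMP)
can be read off from a system of length $\lceil (k+3)/2\rceil$. We give a
short proof in which no derivative is computed. The finite-size error is
at most a conditional mutual information, which vanishes when any
intermediate site is noiseless and stays nonnegative when the noise is made
slightly negative. Each of these zeros is therefore at least double, and
counting them gives the theorem. The argument does not need the uniform
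analyticity assumed in the original proof.
\end{abstract}

\section{Introduction}

Consider a stationary Markov chain $\{X_i\}_{i\in\mathbb Z}$ on
$\Sigma=\{1,\dots,s\}$, with a strictly positive transition matrix
$M=\{m_{ab}\}$ and stationary distribution $\pi$. Passing it through a
memoryless channel with emission probabilities
\[
P(Y_i=b\mid X_i=a)=\delta_{ab}+\eps\,t_{ab}
\]
produces the HMP $\{Y_i\}$. Here $\eps\ge0$ is small, $\delta$ is the
Kronecker symbol, and $T=\{t_{ab}\}$ has zero row sums and nonnegative
off-diagonal entries.

Write $[Y]_i^j=(Y_i,\dots,Y_j)$. The conditional entropies
\[
C_N=H([Y]_1^N)-H([Y]_1^{N-1})=H(Y_N\mid [Y]_1^{N-1})
\]
decrease to the entropy rate $\bar H$ as $N\to\infty$ \cite{CT}. The only
other fact we need from information theory is that, under any probability
distribution on a finite set,
\begin{equation}\label{eq:cmi}
I(U;V\mid W)=H(V\mid W)-H(V\mid U,W)\ge0,
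\end{equation}
with equality when $U$ and $V$ are independent given $W$ \cite{CT}.

Zuk, Kanter and Domany \cite{ZKD} observed that each Taylor coefficient of
$C_N$ at $\eps=0$ stops changing once $N$ is large enough. This was proved
by Zuk, Domany, Kanter and Aizenman \cite{ZDKA,ZDKA2}, who gave every site
its own noise parameter, computed which mixed partial derivatives survive,
and passed to the limit under a uniform analyticity assumption. Han and
Marcus proved that $\bar H$ is analytic at $\eps=0$ \cite{HM1}, and obtained
the same threshold for the wider class of `Black Holes' \cite{HM2}. Their
proof combines an induction on the derivatives of the filter with a
combinatorial study of the higher derivatives of $y\log y$. In \cite{HM3}
they used Birch's bounds \cite{Birch} to derive asymptotic expansions under
weaker hypotheses, from longer systems.

We borrow the site-dependent noise and the `blocking' effect of a noiseless
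site from \cite{ZDKA}, and we use Birch's bounds as in \cite{HM3}.
Expansions of conditional mutual information in local parameters also appear
in statistical mechanics, e.g.\ in \cite{ZG}. The step that, to our
knowledge, is new is to apply (\ref{eq:cmi}) at \emph{negative} noise. It
replaces all of the derivative calculations.

\section{Theorem Statement and Proof}

The second assertion below is the main theorem of \cite{ZDKA}.

\begin{theorem}\label{thm}
For every fixed $N\ge2$,
\begin{equation}\label{eq:main}
\bar H(\eps)=C_N(\eps)+O(\eps^{2N-2})\qquad\text{as }\eps\downarrow0 .
\end{equation}
In particular, if $C_N=\sum_k C_N^{(k)}\eps^k$ and
$\bar H=\sum_k C^{(k)}\eps^k$ for small $\eps\ge 0$, then
\begin{equation}\label{eq:settle}
N\ge\Big\lceil\frac{k+3}{2}\Big\rceil\ \Longrightarrow\ C_N^{(k)}=C^{(k)} .
\end{equation}
\end{theorem}

The idea is that a smooth nonnegative function cannot have a simple zero in
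the interior of its domain. To use it, we make zero noise an interior point.

Fix $N$. For $\vec\eps=(\eps_1,\dots,\eps_N)\in\mathbb R^N$, $x_0\in\Sigma$
and $z\in\Sigma^N$, put
\begin{equation}\label{eq:P}
\begin{gathered}
P_{\vec\eps}(x_0,z)=\pi_{x_0}\sum_{x_1,\dots,x_N}\ \prod_{i=1}^N w_i,\\
w_i=m_{x_{i-1}x_i}\,(\delta_{x_iz_i}+\eps_i\,t_{x_iz_i}).
\end{gathered}
\end{equation}
These finitely many polynomials in $\vec\eps$ sum to $1$, because the rows
of $T$ sum to $0$. At $\vec\eps=0$ they equal
$\pi_{x_0}m_{x_0z_1}m_{z_1z_2}\cdots m_{z_{N-1}z_N}>0$. Hence
$P_{\vec\eps}$ is a strictly positive probability distribution for all
$\vec\eps$ in some open cube $Q=(-\eta,\eta)^N$, \emph{whatever the signs of
the $\eps_i$}. (A negative $\eps_i$ need not describe a channel, and we
never require it to.)

For $\vec\eps\in Q$, let $(X_0,[Z]_1^N)$ have the law $P_{\vec\eps}$, and
define
\[
G(\vec\eps)=I(X_0;Z_N\mid [Z]_1^{N-1}).
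\]
By (\ref{eq:cmi}), $G\ge0$ on all of $Q$. Also, $G$ is real analytic on $Q$,
being a finite sum of terms $\pm p\log p$ in which $p$ is a polynomial that
is positive on $Q$.

\begin{lemma}\label{lem:zero}
$G(\eps,\dots,\eps)=O(\eps^{2N-2})$ as $\eps\to0$.
\end{lemma}

\begin{IEEEproof}
Let $1\le j\le N-1$, and take $\vec\eps\in Q$ with $\eps_j=0$. Only the
terms with $x_j=z_j$ remain in (\ref{eq:P}), so the sum splits:
\[
P_{\vec\eps}(x_0,z)=
\Big(\pi_{x_0}\!\!\sum_{x_1,\dots,x_{j-1}}\prod_{i\le j}w_i\Big)
\Big(\sum_{x_{j+1},\dots,x_N}\prod_{i>j}w_i\Big).
\]
The first factor does not involve $z_N$, and the second does not involve
$x_0$. Thus $X_0$ and $Z_N$ are independent given $[Z]_1^{N-1}$, and
$G(\vec\eps)=0$.

Since $G\ge0$ on the open set $Q$, this point is a minimum of $G$, so
$\partial G/\partial\eps_j$ vanishes there too.

Both $G$ and $\partial G/\partial\eps_j$ therefore vanish identically on
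$Q\cap\{\eps_j=0\}$, so the Taylor series of $G$ at the origin has no
monomial of degree $0$ or $1$ in $\eps_j$. This holds for each $j\le N-1$.
Hence every monomial is divisible by $\eps_1^2\cdots\eps_{N-1}^2$, and has
total degree at least $2N-2$.
\end{IEEEproof}

The next lemma is Birch's bound \cite{Birch}. We include its proof for
completeness.

\begin{lemma}\label{lem:birch}
For small $\eps\ge0$,
\[
0\le C_N(\eps)-\bar H(\eps)\le G(\eps,\dots,\eps).
\]
\end{lemma}

\begin{IEEEproof}
Let $L\ge0$. Given $X_0$, the blocks $[Y]_{-L}^0$ and $[Y]_1^N$ are
independent. Together with (\ref{eq:cmi}) and stationarity, this gives
\begin{align*}
H(Y_N\mid X_0,[Y]_1^{N-1})&=H(Y_N\mid X_0,[Y]_{-L}^{N-1})\\
&\le H(Y_N\mid [Y]_{-L}^{N-1})\\
&=C_{N+L+1}\le C_N .
\end{align*}
Letting $L\to\infty$, we get
$0\le C_N-\bar H\le I(X_0;Y_N\mid[Y]_1^{N-1})$. The right side equals
$G(\eps,\dots,\eps)$, because $P_{(\eps,\dots,\eps)}$ is the law of
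$(X_0,[Y]_1^N)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm}]
The two lemmas give (\ref{eq:main}). A convergent power series that is
$O(\eps^{2N-2})$ as $\eps\downarrow0$ has no terms of degree $k\le2N-3$,
and $k\le 2N-3$ is equivalent to $N\ge\lceil(k+3)/2\rceil$. Applying this
to $C_N-\bar H$ gives (\ref{eq:settle}).
\end{IEEEproof}

\section{Conclusion}

The proof accounts for the threshold $\lceil(k+3)/2\rceil$. Each of the
$N-1$ sites between $0$ and $N$ contributes one factor of $\eps$ because it
can block, and a second because information is nonnegative. The estimate
(\ref{eq:main}) assumes no regularity of $\bar H$ and no uniformity in $N$.
We have not addressed convergence of the series for $\bar H$, which is a
hypothesis in \cite{ZDKA} and a theorem in \cite{HM1}.

The same count applies in the `almost memoryless' regime of \cite{ZDKA2},
where $m_{ab}=1/s+\theta t_{ab}$ with $\theta$ small, and the emission
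matrix $\{r_{ab}\}$ is fixed and has no zero column. In (\ref{eq:P}) take
$w_i=(1/s+\theta_i t_{x_{i-1}x_i})\,r_{x_iz_i}$ and $\pi=\pi(\theta_0)$,
where the stationary vector $\pi(\theta)$ is rational in $\theta$. This law
is again strictly positive and analytic near $\theta_0=\dots=\theta_N=0$.
If $\theta_j=0$, then $w_j$ does not involve $x_{j-1}$, and the sum splits
between $i<j$ and $i\ge j$. This now happens for each of $j=1,\dots,N$, so
the two lemmas give $\bar H=C_N+O(\theta^{2N})$. In this regime the $k$-th
coefficient thus settles for $N\ge\lceil(k+1)/2\rceil$, one step earlier
than stated in \cite{ZDKA2}.

\end{document}
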